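\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\def\C{{\cal C}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\bu{{\bf u}}
\def\bx{{\bf x}}
\def\by{{\bf y}}

\title{Rise and collapse of the clustering threshold in time-correlated compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The clustering of tracers in two-dimensional compressible random flows is analyzed rigorously at small and at large Kubo number $T$. In renewing flows the first correction to the Kraichnan value of the Lyapunov dimension is fixed by two third moments of the velocity gradient. Convergence along narrow lines enhances clustering below compressibility $1/3$, weakens it above, and raises the threshold of strong clustering. In generic flows the weakening does not survive long correlations: the threshold falls to zero, as $(\ln T/T)^2$ in a periodic box. The collapse is also proved for Ornstein-Uhlenbeck flows.
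\end{abstract}
\maketitle

Tracers carried by a compressible flow do not stay uniformly distributed. The standard example is that of particles floating on a stirred liquid, which gather above the regions of downwelling \cite{Sommerer93}. How closely they gather depends on the compressibility ratio $\C=\la(\partial_iu_i)^2\ra/\la(\partial_iu_j)^2\ra$, and also on the lifetime of the converging regions. We study the second dependence for planar flows.

The clusters are described by the Lyapunov exponents $\lambda_1\ge\lambda_2$. For $\lambda_1>0$ the Lyapunov dimension is $D_L=1+\lambda_1/|\lambda_2|$ \cite{KY79}. For $\lambda_1<0$ neighboring paths coalesce, $D_L=0$, and one speaks of strong clustering. In the white-in-time Kraichnan flow $D_L=2/(1+2\C)$ up to the threshold $\C_s=1/2$ \cite{LeJan85,FGV01}. Boffetta, Davoudi, Eckhardt and Schumacher \cite{BDES04} found numerically that in a turbulent surface flow $D_L$ lies below this curve for $\C\lesssim0.3$ and above it for larger $\C$, with $\C_s\simeq0.75$.

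Model flows behave in conflicting ways. For a Gaussian flow with exponential time correlation, Gustavsson and Mehlig \cite{GM13} obtained a decreasing threshold from a formal series in the Kubo number. They estimated the exponents at large Kubo number by assuming that tracers sit at attracting stagnation points. They left two questions open: which property of a flow raises the threshold, and what happens at large Kubo number when $\C$ is small. In simulations of a renewing sine flow the threshold dips and then returns to $1/2$ \cite{DMV14}. The data of Ref.~\cite{BDES04} have been matched by a phenomenological model with piecewise constant gradients, in which the determinant of the gradient is a parameter \cite{AKK15}.

Here, we address both questions with proofs that make no assumption on how tracers sample the flow. For renewing flows of general spatial structure we find when short correlations raise the threshold, and where $D_L$ crosses the Kraichnan curve. For long correlations we determine $\lambda_1$, $\C_s$ and $2-D_L$ up to constant factors. We then show that the threshold also collapses in Gaussian flows that evolve continuously in time.

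As in Ref.~\cite{BDES04}, the compressibility is varied by mixing a stream function and a potential,
\begin{equation}
\bu=\sqrt{1-\C}\,\nabla^\perp\psi+\eps\nabla\phi,\qquad \eps=\sqrt{\C},
\label{flow}
\end{equation}
with $\nabla^\perp=(\partial_y,-\partial_x)$. The pair $(\psi,\phi)$ is smooth, statistically homogeneous and isotropic, and $\la(\Delta\psi)^2\ra=\la(\Delta\phi)^2\ra=1$. In a renewing flow \cite{ZRMS84} the pair is held fixed for a time $T$ and then replaced by an independent copy. Since $\la(\partial_iu_j)^2\ra=1$, this time is the Kubo number. We assume that

(i) the supremum over the unit disc of each derivative of $\psi$ and $\phi$ has finite moments of all orders;

(ii) the probability density of $\bu(0)$ is bounded, uniformly in $\C$;

(iii) on some disc $|\bx|\le\rho$, the pair $(\psi,\phi)$ lies in any given $C^2$ neighborhood of any smooth pair with positive probability.

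Independent Gaussian fields qualify if their spectra decay rapidly and are positive on a shell of wave numbers. So do periodic Gaussian fields with rapidly decaying spectra and all nonzero modes excited, each rotated at random at every renewal. In both cases (iii) holds because the excited modes span a dense subspace of $C^2$ on a small disc. One may add independent smooth fields with bounded derivatives. The sine flow of Ref.~\cite{DMV14}, whose stagnation points form lines, violates (iii).

Below, $c$ and $K$ are positive constants that do not depend on $T$ or $\C$ and may change from line to line. We do not claim that $\lambda_1$ has a single zero in $\C$. Estimates of $\C_s$ apply to every zero, with $\lambda_1>0$ below the stated range and $\lambda_1<0$ above it.

Let $\bx_t$ be the path from the origin in one frozen field, $J_t$ its deformation matrix, and $a_t=\det J_t$. We need three preliminary facts. First, let $N$ be the supremum over $R\ge1$ of $R^{-1/2}\sup_{|\bx|\le R}\sum_{j=0}^4|\nabla^j\bu|$. Cover the disc of radius $2^j$ by $K4^j$ unit discs. Then (i) gives $\la N^q\ra\le K_q\sum_j4^j2^{-jq/2}<\infty$ for $q>4$. The radius $R=\max(1,\sup_{t\le T}|\bx_t|)$ obeys $R\le1+TN\sqrt R$, so $\sqrt R\le1+TN$. Hence, along the path, $\bu$ and its first four derivatives are bounded by
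\begin{equation}
M=1+N(1+TN).
\label{M}
\end{equation}

Second, any field $G\ge0$ that is jointly homogeneous with $\bu$ satisfies the known identity \cite{Zirbel01}
\begin{equation}
\la a_t\,G(\bx_t)\ra=\la G(0)\ra .
\label{area}
\end{equation}
To see this, take a weight $\chi\ge0$ of unit integral and change variables in $\int\chi G$ by the flow map. After averaging, homogeneity turns the result into $\la a_tG(\bx_t)\int\chi(\bx+\bx_t)\,d\bx\ra$.

Third, the exponents are averages over a single interval \cite{MV11,AKK15}. In complex notation write $J_t\xi=f_t\xi+g_t\bar\xi$, so that $a_t=|f_t|^2-|g_t|^2>0$. The matrices of successive intervals are independent and identically distributed. By isotropy they keep a uniformly distributed direction uniform, and such a direction grows at the rate $\lambda_1$. The angular mean of $\ln|f+ge^{-2i\theta}|$ is $\ln|f|$, so
\begin{equation}
T\lambda_1=\la\ln|f_T|\ra,\qquad T(\lambda_1+\lambda_2)=\la\ln a_T\ra .
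\label{exps}
\end{equation}
Since $|f|$ is the mean of the singular values of $J$, we have $\|J\|/2\le|f|\le\|J\|$ and $|f|\ge\sqrt a$.

We begin with short correlations, for which only (i) is needed. Let $\delta$ be the divergence, $\omega$ the vorticity, and $\beta=\frac12(\partial_x+i\partial_y)(u_x+iu_y)$. The strain $\sigma=2|\beta|$ has $\la\sigma^2\ra=1$, because $\la\det\nabla\bu\ra=0$. We show that
\begin{equation}
D_L=\frac{2}{1+2\C}+\frac{2T}{3}\,\frac{\la\delta^3\ra-3\C\la\delta\sigma^2\ra}{(1+2\C)^2}+O(T^2)
\label{DLshort}
\end{equation}
wherever $\lambda_1>0$, and that
\begin{equation}
\C_s=\frac12+\frac{T}{12}\left(2\la\delta^3\ra-3\la\delta\sigma^2\ra\right)+O(T^2).
\label{Csshort}
\end{equation}
The moments are Eulerian, and in (\ref{Csshort}) they are taken at $\C=1/2$.

The linearized flow is $\dot f=\frac12(\delta+i\omega)f+\beta\bar g$, $\dot g=\frac12(\delta+i\omega)g+\beta\bar f$. In terms of $\nu=\bar g/f$ it reads
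\[
\frac{d}{dt}\ln|f|=\frac\delta2+{\rm Re}\,\beta\nu,\qquad
\dot\nu=\bar\beta-i\omega\nu-\beta\nu^2 ,
\]
with $\nu_0=0$ and $|\nu|<1$. With ${\cal L}=\bu\cdot\nabla$, Taylor expansion along the path gives
\begin{align*}
{\rm Re}\,\beta\nu&=t|\beta|^2+\tfrac34t^2{\cal L}|\beta|^2+O(t^3),\\
\delta(\bx_t)&=\delta+t{\cal L}\delta+\tfrac12t^2{\cal L}^2\delta+O(t^3).
\end{align*}
The remainders are bounded by $t^3$ times a polynomial in $M$, so they can be averaged. Homogeneity gives $\la{\cal L}G\ra=-\la\delta G\ra$. Thus $\la{\cal L}\delta\ra=-\C$, $\la{\cal L}^2\delta\ra=\la\delta^3\ra/2$ and $\la{\cal L}|\beta|^2\ra=-\la\delta\sigma^2\ra/4$. Integrating over $t$ in (\ref{exps}), we obtain
\begin{align*}
\lambda_1+\lambda_2&=-\tfrac12\C T+\tfrac1{12}\la\delta^3\ra T^2+O(T^3),\\
\lambda_1-\lambda_2&=\tfrac14T-\tfrac18\la\delta\sigma^2\ra T^2+O(T^3),
\end{align*}
uniformly in $\C$. Equations (\ref{DLshort}) and (\ref{Csshort}) follow.

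Both corrections vanish in Gaussian flows, in line with the quadratic shift found in Ref.~\cite{GM13}. To see what they do otherwise, let $\psi$ and $\phi$ be independent, and put $S=\la(\Delta\phi)^3\ra$ and $Q=\la\Delta\phi\,\det\nabla\nabla\phi\ra$. Then $\la\delta^3\ra=\C^{3/2}S$ and $\la\delta\sigma^2\ra=\C^{3/2}(S-4Q)$. The threshold therefore rises at first order exactly when $S<12Q$. If the asymmetry between convergence and divergence is carried by straight lines, then $Q=0$ and
\begin{equation}
D_L-\frac2{1+2\C}=\frac{2ST}{3}\,\frac{\C^{3/2}(1-3\C)}{(1+2\C)^2}+O(T^2).
\label{cross}
\end{equation}
Narrow convergence lines between broad upwellings have $S<0$. They strengthen clustering for $\C<1/3$, weaken it for $\C>1/3$, and raise $\C_s$ by $|S|T/(24\sqrt2)$. This is the pattern reported in Ref.~\cite{BDES04}, and the crossing point contains no adjustable parameter.

For an explicit example, take the periodic Gaussian fields above. Add to $\phi$ an independent wave $\cos z+\frac14\cos2z$, where $z={\bf n}\cdot\bx+\theta$ has a uniformly random direction and phase, and normalize. The third moments come from the wave alone. Its Hessian has rank one, and the cube of its Laplacian has mean $-3/4$. Hence $Q=0$ and $S<0$.

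We turn to long correlations. Let $b_T\ge1$ be an upper bound, uniform in $\C$, for $\la\sup_{t\le T}|\Delta\phi(\bx_t)|\ra$. Our main result is that under (i)--(iii), for all large $T$ and all $0\le\C\le1$,
\begin{equation}
c\,\frac{\ln T}{T}-Kb_T\sqrt\C\;\le\;\lambda_1\;\le\;K\,\frac{\ln T}{T}-c\sqrt\C .
\label{main}
\end{equation}
Suppose that $\Lambda=\sup|\Delta\phi|$ has $\la e^{2\Lambda}\ra<\infty$, as it does in the periodic examples. Then $b_T\le K$, and
\begin{equation}
\C_s\asymp\Big(\frac{\ln T}{T}\Big)^2,\qquad
2-D_L\asymp\frac{\min(\C T^2,\sqrt\C\,T)}{\ln T},
\label{law}
\end{equation}
the second relation holding wherever $\lambda_1>0$. The sign $\asymp$ means that the ratio lies between two positive constants. For Gaussian fields on the whole plane, the covering argument above and Gaussian tails give $b_T\le K\sqrt{\ln T}$. In that case $c\,T^{-2}\ln T\le\C_s\le KT^{-2}(\ln T)^2$.

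The proof starts from the classical integration of the linearized equation of a steady planar flow \cite{Diliberto50}. Put $U_t=|\bu(\bx_t)|$, ${\bf e}=\bu/U$ and $s={\bf e}\cdot(\nabla\bu+\nabla\bu^T){\bf e}^\perp$, where ${\bf e}^\perp$ is ${\bf e}$ turned counterclockwise by a right angle. The velocity $\bu(\bx_t)$ obeys the same linear equation as a separation $\bm\xi$. Hence $w=\bu\times\bm\xi$ and $v=\bu\cdot\bm\xi/U^2$ satisfy $\dot w=\delta w$ and $\dot v=sw/U^2$. In the frames $({\bf e},{\bf e}^\perp)$ at the two ends of the path,
\begin{equation}
J_T=\begin{pmatrix}U_T/U_0&\;U_0U_T\int_0^Ts\,a_tU_t^{-2}dt\\[2pt]0&a_TU_0/U_T\end{pmatrix}.
\label{tri}
\end{equation}

We first show that a frozen flow stretches typical separations at most algebraically. Related estimates are known for nearly incompressible fields \cite{Marconi21}; here (\ref{area}) takes the place of a bound on the density. Let $T\ge2$ and $\alpha=T^{-2}$. Since $U_t\ge U_0e^{-MT}$, Eq.~(\ref{tri}) gives
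\[
\|J_T\|\le\frac M{U_0}+\frac{Ma_T}{U_T}+\frac{2M^3e^{M/T}}{U_0^{\alpha}}\int_0^T\frac{a_t\,dt}{U_t^{2-\alpha}} .
\]
By (\ref{area}) and (ii), $\la a_T/U_T\ra=\la1/U_0\ra\le K$, and the integral has mean $T\la U_0^{\alpha-2}\ra\le KT/\alpha=KT^3$. By (\ref{M}), $\la M\ra\le KT$. Write $\ln^+=\max(\ln,0)$ and apply $\la\ln^+X\ra\le\ln(1+\la X\ra)$ to each factor except the exponential, whose logarithm has bounded mean. This yields
\begin{equation}
\la\ln^+\|J_T\|\ra\le K\ln T .
\label{alg}
\end{equation}

Next we show that a fixed fraction of the tracers is trapped, however small $\C>0$ may be. Let $\eta=1/100$. Consider the event that $|\nabla\psi(0)|,|\nabla\phi(0)|\le\eta\rho$ and that both Hessians are within $\eta$ of $-I$ on $|\bx|\le\rho$. By (iii) it has a probability $p>0$, which does not depend on $\C$.

On this event $\|\nabla\bu+O\|\le2\eta$ for a constant rotation matrix $O$. The map $\bx\mapsto\bx+O^{-1}\bu(\bx)$ is a contraction of the disc, so $\bu$ has a zero $\bx_*$ with $|\bx_*|\le4\eta\rho$. With $\by=\bx-\bx_*$, define
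\[
V=\psi(\bx_*)+\nabla\psi(\bx_*)\cdot\by-\psi(\bx).
\]
Then $2V/|\by|^2$ is within $\eta$ of $1$, and $|\bu|/|\by|$ is within $2\eta$ of $1$. Subtracting $\bu(\bx_*)=0$ from (\ref{flow}), one finds
\[
\dot V=-\eps\,[\nabla\psi(\bx)-\nabla\psi(\bx_*)]\cdot[\nabla\phi(\bx)-\nabla\phi(\bx_*)] .
\]
Therefore $-\dot V/V$ lies between $2\eps(1-5\eta)$ and $2\eps(1+5\eta)$. The tracer stays in the disc, and
\[
\tfrac12e^{-(1+5\eta)\eps t}\le U_t/U_0\le2e^{-(1-5\eta)\eps t}.
\]
Moreover $a_t\le e^{-2(1-\eta)\eps t}$ and $|s|\le1$. Inserting these bounds in (\ref{tri}) gives
\[
\|J_T\|\le(4+8T)\,e^{-(1-17\eta)\eps T}\le(4+8T)\,e^{-\eps T/2}.
\]
Off the event we use (\ref{alg}). Thus $T\lambda_1\le K\ln T-p\eps T/2$, which is the upper bound in (\ref{main}).

The lower bound comes from tracers that circle in a sheared ring. Let $r$ be the distance to a fixed point at distance $\rho/4$ from the origin. Consider the event that $(\psi,\phi)$ is close in $C^2$ to the pair
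\[
\psi_0=r^4,\qquad\phi_0=-(r^2-\rho^2/16)^2 .
\]
It has a probability $p'>0$ by (iii). Along a path, $\dot\psi=\eps\nabla\phi\cdot\nabla\psi$. The scalar product is positive on the level curve of $\psi$ near $r=\rho/6$ and negative on the one near $r=\rho/3$. The tracer starts between these curves and so never leaves the ring that they bound.

For the field $\nabla^\perp\psi_0$ one has $|s|=8r^2$. Hence, if the neighborhood and $\eps$ are small enough, $s$ has one sign in the ring, $|s|$ and $U$ lie between positive constants, and $|\delta|\le K\eps$. The corner entry of (\ref{tri}) then gives
\[
\|J_T\|\ge c\int_0^Te^{-K\eps t}dt\ge c\min(T,1/\eps).
\]
Off the event we use $|f_T|\ge\sqrt{a_T}$ and $\la|\ln a_T|\ra\le\eps Tb_T$. For large $T$ and $\eps T\le\ln T$ it follows that
\[
T\lambda_1\ge p'\ln(cT/\ln T)-\eps Tb_T/2 .
\]
For $\eps T>\ln T$ we simply use $T\lambda_1\ge-\eps Tb_T/2\ge\frac12\ln T-\eps Tb_T$. This completes the proof of (\ref{main}) and of the law for $\C_s$.

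For the dimension, (\ref{area}) gives $\la a_T\ra=1$, so
\[
-T(\lambda_1+\lambda_2)=\la a_T-1-\ln a_T\ra .
\]
The averaged quantity is nonnegative, and $\ln a_T\le-\eps T$ on the trapping event. The mean is thus at least $c\min(\eps^2T^2,\eps T)$. It is at most $\eps T\la\Lambda\ra$, and for $\eps T\le1$ it is at most $\eps^2T^2\la\Lambda^2e^\Lambda\ra$. Therefore
\[
T|\lambda_1+\lambda_2|\asymp\min(\eps^2T^2,\eps T).
\]
Now let $\lambda_1>0$, which forces $\eps T\le K\ln T$. Both terms of $T|\lambda_2|=T\lambda_1+T|\lambda_1+\lambda_2|$ are then at most $K\ln T$. The first is at least $c\ln T$ when $\eps T/\ln T$ is small, and the second is at least $c\ln T$ otherwise. Since $2-D_L=|\lambda_1+\lambda_2|/|\lambda_2|$, Eq.~(\ref{law}) follows.

At large $T$ the crossing has thus disappeared, and $D_L$ lies below the Kraichnan curve for all $0<\C<1/2$. At small $\C$ the deficit is of order $\C T^2/\ln T$. This exceeds the estimate $\C T$ of Ref.~\cite{AKK15}, which presumes that $\lambda_1$ saturates. The example below (\ref{cross}) obeys both (\ref{Csshort}) and (\ref{law}). At a fixed $\C$ slightly above $1/2$, increasing $T$ therefore takes this flow from strong clustering to weak clustering and back.

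One might suspect that the collapse is due to the abrupt renewals, which erase all correlation between the tracer and the field. To exclude this we consider a periodic, finite-mode version of the model of Ref.~\cite{GM13}. Let $\psi$ and $\phi$ in (\ref{flow}) be independent homogeneous Gaussian fields of period $2\pi$. Each has finitely many modes, including the wave vectors $(1,0)$, $(2,0)$, $(0,1)$ and $(0,2)$. Their real amplitudes, scaled to unit variance, form an Ornstein-Uhlenbeck process in $\mathbb R^n$,
\[
dZ=-Z\,dt/T+\sqrt{2/T}\,dW ,
\]
whose stationary law $P$ is the standard Gaussian. We prove that for every $\C_0>0$ there are $c_0,T_0>0$ such that
\begin{equation}
\lambda_1\le-c_0\qquad\text{for }\ \C\ge\C_0,\ \ T\ge T_0 .
\label{OU}
\end{equation}
In particular, $\C_s\to0$ as $T\to\infty$.

The first step bounds the bias with which a tracer samples the field. Translations act on $Z$ by orthogonal matrices. The amplitudes $Y$ seen from the tracer therefore obey the equation of $Z$ with an extra drift of size at most $K|Y|^2$, and $|Y|=|Z|$. This nondegenerate diffusion has a unique stationary law $\mu$, which agrees with $P$ on translation-invariant events. By subadditivity, for every $L>0$,
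\begin{equation}
\lambda_1\le L^{-1}\la\ln\|J_L\|\ra_\mu ,
\label{sub}
\end{equation}
where the tracer starts at the origin and $Z_0$ has law $\mu$.

Let $T\ge1$ and $h=1/T$. Compare the law of $Y_h$, given $Y_0$, with the Gaussian of mean $Y_0$ and covariance $2T^{-2}I$. By Girsanov's formula their relative entropy is at most $T/4$ times the mean integral of the squared drift over $[0,h]$. Averaged over $\mu$, this is at most $K$. The density of that Gaussian with respect to $P$ is at most $T^ne^{|Y|^2/2}$. Convexity of the relative entropy then gives $H(\mu|P)\le n\ln T+K$. The entropy inequality \cite{KL99} now bounds the probability of any event $E$ in the future of the flow,
\begin{equation}
\mathbb P_\mu(E)\le\frac{n\ln T+K}{\ln[1/\mathbb P_P(E)]}.
\label{ent}
\end{equation}
Under $\mathbb P_P$ the starting point may be taken uniform in the box and independent of the field. Events that are exponentially rare for uniformly seeded tracers over a time $L\gg\ln T$ thus remain rare under $\mu$.

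The second step replaces (\ref{alg}). Given $R$ and $\gamma>0$, we claim that there are $\eta>0$ and $A$ such that, for all $L$, the conditions
\begin{equation}
|Z_0|\le R,\qquad\sup_{t\le L}|Z_t-Z_0|\le\eta
\label{slow}
\end{equation}
imply that the mean of $\|J_L\|$ over starting points is at most $Ae^{\gamma L}$.

We use two published results. A flow on a compact surface has zero topological entropy \cite{Young77}. The other is Yomdin's lemma \cite{Yomdin87}. Fix an integer $r$, and call an arc $\chi:[0,1]\to\mathbb R^2$ normalized if its derivatives of orders $1,\dots,r$ are bounded by $1$. Let a planar map $\Phi$ have these derivatives bounded by $B\ge2$. Then the parameters that $\Phi\circ\chi$ sends into a given unit disc are covered by at most $c_rB^{3/r}$ reparametrizations $\theta$ for which $\Phi\circ\chi\circ\theta$ is normalized. The constant $c_r$ depends only on $r$.

The argument follows Yomdin's bound on volume growth. Let $\Gamma\ge1$ bound $\|\nabla\bu\|$ for $|Z|\le R+1$. Choose $r\ge9\Gamma/\gamma$, and then a time step $\ell\ge1$ with $c_r\le e^{\gamma\ell/3}$. Put $B=e^{\Gamma\ell}$. Take a unit of length so small that all time-$\ell$ maps have their first $r$ derivatives bounded by $B$, and that the box is much larger than $B$ units. Each step then multiplies the number of normalized arcs by at most $e^{2\gamma\ell/3}$, as long as we follow only the points that visit a prescribed sequence of unit discs.

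It remains to count these sequences. For the field frozen at $Z_0$, zero entropy provides an integer $k$ and at most $e^{\gamma k\ell/3}$ orbits of $k$ steps such that every $k$-step orbit stays within half a unit of one of them. If $\eta$ is small, every $k$-step orbit of the evolving flow stays within one unit of one of them. Concatenating blocks, we find that $Ae^{\gamma L/3}$ sequences capture all orbits. Finitely many frozen fields suffice for all $|Z_0|\le R$ and all $\C$, so $\eta$ and $A$ are uniform. Every horizontal or vertical line across the box is therefore stretched to a length at most $Ae^{\gamma L}$. Integrating over these lines proves the claim.

The third step supplies the trapping. Let $\bu_*=\nabla\phi_*$ have components $\sin x+\frac14\sin2x$ and $\sin y+\frac14\sin2y$. It has four zeros. One is a sink with $\nabla\bu_*=-I/2$, and the divergence is at least $1$ at the other three. Suppose that $\bu$ stays within a small $C^1$ distance $\eta_*$ of $\bu_*$, and surround the zeros by small discs. The disc of the sink is forward invariant and contracts separations at a rate at least $1/4$. In the other discs $\delta\ge1/2$, and $\|\nabla\bu\|\le2$ everywhere.

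Along a path, $\dot\phi_*\ge(|\nabla\phi_*|^2-\eta_*^2)/2$. The time spent outside the discs up to time $t$ is thus at most $K(1+\eta_*^2t)$. For small $\eta_*$, a tracer that has not reached the disc of the sink by time $t$ has $\ln a_t\ge t/4-K$. As $a_t$ has spatial mean $1$, such tracers make up a fraction at most $Ke^{-t/4}$. Taking $t=L/20$, we conclude that all but a fraction $Ke^{-L/80}$ of the starting points satisfy
\[
\ln\|J_L\|\le\frac{2L}{20}-\frac{19L}{80}\le-\frac L8 .
\]

Let ${\cal U}$ be the set of amplitudes for which $\bu$ is within $\eta_*/2$ of a translate of $\bu_*$. For $\C\ge\C_0$ it contains a ball of fixed radius with bounded center, so $\mu({\cal U})=P({\cal U})\ge p_0>0$. Decrease $\eta$ so that (\ref{slow}) changes $\bu$ by less than $\eta_*/2$ in $C^1$.

Now take $L=(\ln T)^2$. Let $E$ be the event that (\ref{slow}) holds and that either $\|J_L\|>e^{2\gamma L}$, or $Z_0\in{\cal U}$ and $\|J_L\|>e^{-L/8}$. By the second and third steps, $\mathbb P_P(E)$ is exponentially small in $L$. By (\ref{ent}), $\mathbb P_\mu(E)\to0$ as $T\to\infty$. Since $L/T\to0$, the $\mu$-probability $q$ that $E$ occurs or (\ref{slow}) fails is at most $P(|Z|>R)+o(1)$. In these cases we use $\ln\|J_L\|\le K\int_0^L|Z_t|\,dt$ and the Cauchy-Schwarz inequality. Equation (\ref{sub}) becomes
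\[
\lambda_1\le2\gamma-(p_0-q)/8+K\sqrt q ,
\]
with $K$ independent of $R$ and $\gamma$. Choosing $\gamma$ small, then $R$ large, and then $T$ large proves (\ref{OU}) with $c_0=p_0/16$.

In summary, the two opposite effects of time correlations have different origins. At small Kubo number the deviation from the Kraichnan model is set by third moments of the velocity gradient. Convergence lines produce a crossing at $\C=1/3$ and a threshold above $1/2$. At large Kubo number a planar flow stretches too slowly to compete with its point sinks, and any fixed compressibility leads to strong clustering. The constants in (\ref{law}) and the rate of collapse in Ornstein-Uhlenbeck flows remain open. We have also not derived the value $\C_s\simeq0.75$ for Navier-Stokes turbulence, whose Kubo number is not small. Measuring $\la\delta^3\ra$ and $\la\delta\sigma^2\ra$ on a free surface would show whether the mechanism of Eq.~(\ref{cross}) acts there with the required sign.

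\end{document}
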